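# Matroids as conditional independence models: a short proof, and a correction in the oriented case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved that loopless matroids correspond exactly to the semigraphoids satisfying one further axiom. We give a short proof that constructs the closure operator instead of the rank function. The exchange axiom and idempotence then both follow from the symmetry of conditional independence. Chen also states an oriented analogue, which we show is false on four elements. His axioms characterize the weakly oriented matroids of Bland and Jensen. Adding one inference rule gives a characterization of oriented matroids.

## 1. Results and previous work

Let $E$ be a finite set. Juxtaposition denotes union, and the elements and sets appearing in an axiom are pairwise disjoint. A *statement* is a symbol $(ij|K)=(ji|K)$, where $K\subseteq E$ and $i,j\in E\setminus K$ are distinct. A *CI-structure* is a set $\mathcal G$ of statements. We write $i\perp j\mid K$ if $(ij|K)\in\mathcal G$. Otherwise we write $i\not\perp j\mid K$ and call the statement *dependent*.

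Following Matúš [6], a matroid $M$ with rank function $r$ defines the CI-structure
$$[[M]]=\{(ij|K): r(iK)+r(jK)=r(ijK)+r(K)\}.$$

**Theorem 1** (Chen [4, Theorem 1]). *The map $M\mapsto[[M]]$ is a bijection from the loopless matroids on $E$ to the CI-structures satisfying*

- (MCI) $\quad i\not\perp j\mid K\ \Rightarrow\ i\perp \ell\mid jKL$,
- (SG) $\quad i\perp j\mid K\ \wedge\ i\perp\ell\mid jK\ \Rightarrow\ i\perp\ell\mid K\ \wedge\ i\perp j\mid \ell K$.

### The oriented setting

A *signed set* is a map $X:E\to\{0,\pm1\}$, with support $\underline X$. A *circuit signature* of $M$ consists of two opposite signed sets supported on each circuit. Cocircuit signatures are defined likewise. An *oriented matroid* on $M$ is a circuit signature $\mathcal C$ satisfying the elimination axiom, which we take in its standard strong form ([1, §3.2]; (OC3′) in [4]):

- (E) If $X,X'\in\mathcal C$, $X(e)=-X'(e)\ne0$ and $X(f)\notin\{0,-X'(f)\}$, then some $Z\in\mathcal C$ has $Z(e)=0$, $Z(f)\neq0$, and $Z(g)\in\{0,X(g),X'(g)\}$ for all $g$.

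Signed sets $X,Y$ are *orthogonal* if their pointwise product $XY$ takes both of the values $\pm1$ or neither. A *weak orientation* of $M$ (Bland and Jensen [2]; see [5, §2]) is a circuit signature $\mathcal C$ together with a cocircuit signature $\mathcal D$, such that $X\in\mathcal C$ and $Y\in\mathcal D$ are orthogonal whenever $|\underline X\cap\underline Y|=2$.

For an oriented matroid or a weak orientation, put
$$\sigma(ij|K)=\begin{cases}0&\text{if }(ij|K)\in[[M]],\\ X(i)X(j)&\text{otherwise, where }X\in\mathcal C,\ ij\subseteq\underline X\subseteq ijK.\end{cases}\tag{$*$}$$
We prove below that this is well defined. Consider the following conditions on a map $\sigma$ from statements to $\{0,\pm1\}$.

- (OCI1), (OCI2) $\quad\sigma^{-1}(0)$ satisfies (MCI) and (SG), respectively.
- (OCI3) $\quad\sigma(ij|K)\,\sigma(ij|KL)\ge0$.
- (OCI4) $\quad\sigma(ij|K)\,\sigma(i\ell|K)\,\sigma(j\ell|K)\le0$.
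- (OCI5) $\quad\sigma(ij|\ell K)\,\sigma(i\ell|jK)\,\sigma(j\ell|iK)\ge0$.
- (OCI6) $\quad\sigma(ij|\ell K)\,\sigma(ij|mK)<0\ \Rightarrow\ \sigma(i\ell|jK)\,\sigma(i\ell|mK)\ge0$.

Theorem 6 of [4] asserts that (OCI1)–(OCI5) characterize oriented matroids. **That assertion is false**, as Section 3 shows. We prove the following in its place.

**Theorem 2.** *The rule $(*)$ gives bijections*

*(a) from weak orientations of loopless matroids on $E$ to maps satisfying (OCI1)–(OCI5);*

*(b) from loopless oriented matroids on $E$ to maps satisfying (OCI1)–(OCI6).*

*In both cases $M$ is determined by $[[M]]=\sigma^{-1}(0)$. The signed circuits on a circuit $C$ are $\pm X$, where $c_0\in C$ is arbitrary, $X(c_0)=1$, and $X(c)=\sigma(cc_0|C\setminus cc_0)$ for $c\in C\setminus c_0$.*

### What is new

The only earlier proof of Theorem 1 that I know is Chen's. It defines a rank function recursively, proves the recursion consistent by an induction with three cases, and then verifies the rank axioms. The proof in Section 2 writes down the closure operator directly. It needs no recursion or case analysis, and it uses only the closure axioms for matroids.

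The counterexample, the addition of (OCI6), and the two characterizations in Theorem 2 are also new to my knowledge. The necessity of (OCI1)–(OCI5) for oriented matroids and the reconstruction formula are Chen's, and are reproved here. All references to [4] are to its arXiv text, and no result of [4] is used.

## 2. Proof of Theorem 1

A map $\operatorname{cl}:2^E\to2^E$ is the closure operator of a matroid if and only if it satisfies $S\subseteq \operatorname{cl}(S)$, is monotone and idempotent, and has the exchange property
$$i\in\operatorname{cl}(jK)\setminus\operatorname{cl}(K)\ \Rightarrow\ j\in\operatorname{cl}(iK);$$
see [8, §1.4]. The matroid is loopless if and only if $\operatorname{cl}(\emptyset)=\emptyset$.

In any matroid, $r(iK)-r(K)$ is $0$ if $i\in\operatorname{cl}(K)$ and $1$ otherwise. So $\mathcal G=[[M]]$ means exactly that
$$i\not\perp j\mid K\iff i\in\operatorname{cl}(jK)\setminus\operatorname{cl}(K).\tag{1}$$

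**Necessity.** If $i\not\perp j\mid K$, then $i\in\operatorname{cl}(jKL)$, so $i\perp\ell\mid jKL$. This is (MCI). Each side of (SG) says that $i\notin\operatorname{cl}(j\ell K)\setminus\operatorname{cl}(K)$.

**Uniqueness.** List a set $S$ as $s_1,\dots,s_m$, and let $i\notin S$. If $\operatorname{cl}(\emptyset)=\emptyset$, then (1) gives
$$i\in\operatorname{cl}(S)\iff i\not\perp s_t\mid s_1\cdots s_{t-1}\ \text{ for some }t.\tag{2}$$
So $[[M]]$ determines $M$.

**Sufficiency.** Let $\mathcal G$ satisfy (MCI) and (SG), and *define* $\operatorname{cl}(S)\supseteq S$ by (2). Swapping two neighbours $j,\ell$ in the list replaces the statements $(ij|K),(i\ell|jK)$ by $(i\ell|K),(ij|\ell K)$ and changes no others. By (SG), the definition is therefore independent of the order of the list.

Clearly $\operatorname{cl}(\emptyset)=\emptyset$. Listing a subset first shows that $\operatorname{cl}$ is monotone. Listing $j$ last shows, for $i\notin jK$, that $i\in\operatorname{cl}(jK)$ if and only if $i\in\operatorname{cl}(K)$ or $i\not\perp j\mid K$. These alternatives exclude each other, because (MCI) allows at most one $t$ in (2). Hence (1) holds.

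The left side of (1) is symmetric in $i$ and $j$. Therefore
$$i\in\operatorname{cl}(jK)\setminus\operatorname{cl}(K)\ \Longrightarrow\ j\in\operatorname{cl}(iK)\ \text{ and }\ j\notin\operatorname{cl}(K),$$
and this is trivially true for $i=j$ as well. The first conclusion is the exchange property. The second says that adjoining an element of $\operatorname{cl}(K)$ to $K$ does not enlarge the closure. Adjoining these elements one at a time gives $\operatorname{cl}(\operatorname{cl}(K))=\operatorname{cl}(K)$.

So $\operatorname{cl}$ defines a loopless matroid $M$, and $\mathcal G=[[M]]$ by (1). ∎

The swapping step is the usual way to pass from elementary to general statements in a semigraphoid (see [9, §2.2]). In that language, (2) says that $i$ is spanned by $S$ exactly when $i$ is not independent of $S$.

## 3. A counterexample to the oriented statement

Let $E=\{1,2,3,4\}$, and let $X_1,\dots,X_4$ be the rows of the skew-symmetric sign matrix
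$$\begin{pmatrix}0&+&+&+\\-&0&+&-\\-&-&0&+\\-&+&-&0\end{pmatrix}.$$
Put $\sigma(ij|k)=X_\ell(i)X_\ell(j)$ when $ijk\ell=E$, and $\sigma(ij|K)=0$ when $|K|\ne1$. This map satisfies Chen's five axioms:

- Its zero set is $[[U_{2,4}]]$, so (OCI1) and (OCI2) hold.
- (OCI3) holds because nonzero values occur only for $|K|=1$.
- A nonzero product in (OCI5) has $K=\emptyset$. It equals $(X_k(i)X_k(j)X_k(\ell))^2=1$, where $k$ is the fourth element.
- A nonzero product in (OCI4) has $|K|=1$. By skew-symmetry it equals
$$X_\ell(i)X_\ell(j)\cdot X_j(i)X_j(\ell)\cdot X_i(j)X_i(\ell)=(-1)^3.$$

Suppose $\sigma$ came from an oriented matroid. Every element occurs as $i$ in a dependent statement, so by (1) there are no loops. The underlying matroid is then $U_{2,4}$ by Theorem 1, and its signed circuits are $\pm X_1,\dots,\pm X_4$ by $(*)$.

Eliminating the element $4$ from $X_1$ and $X_2$ gives a signed circuit supported on $123$, necessarily $(-,+,+,0)$. This is not $\pm X_4$, a contradiction.

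The error in [4] is a sign in the last equality of Case 3 of the proof of Theorem 6. There $Z(f)=\sigma(ef|\underline X\setminus ef)$ and $Z(g)=-\sigma(eg|\underline Y\setminus eg)$. The final expression is thus $+Z(f)Z(g)$, and the claimed contradiction does not arise.

## 4. Proof of Theorem 2(a)

Recall that cocircuits are the complements of hyperplanes, and that a circuit and a cocircuit never meet in exactly one element.

Let $(ij|K)$ be dependent in $M$. A *circuit witness* for it is a circuit $C$ with $i\in C\subseteq ijK$. A *cocircuit witness* is a cocircuit $D$ with $i\in D\subseteq E\setminus K$. Both exist by (1). Both contain $j$, since $j\notin C$ would give $i\in\operatorname{cl}(K)$, and $j\notin D$ would give $i\in\operatorname{cl}(jK)\subseteq E\setminus D$. So the notion is symmetric in $i,j$, and $C\cap D=ij$.

By (1), $(ij|C\setminus ij)$ is dependent for any two elements $i,j$ of a circuit $C$. Likewise, $(ij|K)$ is dependent for any two elements of a cocircuit $D$ whenever $\operatorname{cl}(K)=E\setminus D$.

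**From a weak orientation to $\sigma$.** Signed witnesses $X\in\mathcal C$ and $Y\in\mathcal D$ of a dependent statement meet in $ij$, so $X(i)X(j)=-Y(i)Y(j)$. Hence neither side depends on the choice of witness. Thus $(*)$ is well defined, and
$$\sigma(ij|K)=X(i)X(j)=-Y(i)Y(j)\quad\text{for all witnesses }X\in\mathcal C,\ Y\in\mathcal D.\tag{3}$$

Axioms (OCI1) and (OCI2) hold by Section 2. In the other three we may assume that all factors are nonzero. Then one witness for the first factor serves for every factor. In (OCI3) and (OCI5), a circuit witness shows that the product is a square. In (OCI4), a cocircuit witness shows that it is $(-1)^3$ times a square.

**From $\sigma$ to a weak orientation.** Theorem 1 gives a unique loopless $M$ with $[[M]]=\sigma^{-1}(0)$.

Suppose signs $s(ij)=\pm1$ on the pairs of a nonempty set have product $1$ on every triangle. Then $s(ij)=X(i)X(j)$ for a signing $X$ of that set, unique up to negation: fix $c_0$, and put $X(c_0)=1$ and $X(c)=s(cc_0)$. Apply this

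- to $s(ij)=\sigma(ij|C\setminus ij)$ on each circuit $C$, using (OCI5);
- to $s(ij)=-\sigma(ij|E\setminus D)$ on each cocircuit $D$, using (OCI4).

We obtain signatures $\mathcal C$ and $\mathcal D$, the only ones that can satisfy (3). They do satisfy it by (OCI3), since witnesses of $(ij|K)$ have $\underline X\setminus ij\subseteq K\subseteq E\setminus\underline Y$.

Finally, if $\underline X\cap\underline Y=ij$, then $X$ and $Y$ both witness $(ij|\underline X\setminus ij)$, so they are orthogonal by (3). ∎

## 5. Proof of Theorem 2(b)

For real vector configurations, (OCI6) says that two cross-ratios with sum $1$ are not both negative. It is thus a sign form of the three-term Grassmann–Plücker relation. The next lemma is related to the classical fact that orthogonality need only be checked on intersections of size at most three [3], which we do not use.

**Lemma 3.** *The map $\sigma$ of a weak orientation $(\mathcal C,\mathcal D)$ satisfies (OCI6) if and only if every $X\in\mathcal C$ is orthogonal to every $Y\in\mathcal D$.*

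*Proof.* Suppose (OCI6) fails, so both of its products equal $-1$. Take a circuit witness $X$ of $(ij|\ell K)$ and a cocircuit witness $Y$ of $(ij|mK)$. They also witness $(i\ell|jK)$ and $(i\ell|mK)$, respectively, so $\underline X\cap\underline Y=ij\ell$. By (3), $XY$ has the same value at $i$, $j$ and $\ell$. Hence $X$ and $Y$ are not orthogonal.

Conversely, assume (OCI6), and suppose that $X\in\mathcal C$, $Y\in\mathcal D$ is a non-orthogonal pair with $I=\underline X\cap\underline Y$ as small as possible. Then $|I|\ge3$, and we may assume $X=Y$ on $I$.

Let $H$ be the hyperplane $E\setminus\underline Y$, and pick distinct $p,q\in I$. The independent set $(\underline X\setminus I)\cup pq$ extends to a basis $pqK$ of $M$ with $\underline X\setminus I\subseteq K\subseteq H$. Extend $K$ to a basis $hK$ of $H$. For each $a\in I$ the set $ahK$ is a basis of $M$, so there is a unique $Y_a\in\mathcal D$ with support $E\setminus\operatorname{cl}(aK)$ and $Y_a(h)=1$. For $a,b\in I$ put
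$$\varepsilon(a,b)=Y_a(b)Y(b).$$
This vanishes exactly when $Y_a=Y_b$. We claim that the relation $\varepsilon(a,b)=1$ is a strict partial order on $I$.

*Antisymmetry.* If $Y_a\ne Y_b$, then (OCI5) and (3) give
$$1=\sigma(bh|aK)\,\sigma(ah|bK)\,\sigma(ab|hK)=-\varepsilon(a,b)\,\varepsilon(b,a).$$

*Transitivity.* Let $\varepsilon(a,b)=\varepsilon(b,c)=1$. Since $\varepsilon(c,b)=-1\neq\varepsilon(a,b)$, we have $Y_a\ne Y_c$, so $\varepsilon(a,c)\neq0$. By (3),
$$\begin{aligned}\sigma(ca|bK)\,\sigma(ca|hK)&=\varepsilon(b,c)\,\varepsilon(b,a)=-1,\\ \sigma(cb|aK)\,\sigma(cb|hK)&=\varepsilon(a,c)\,\varepsilon(a,b)=\varepsilon(a,c).\end{aligned}$$
Now (OCI6) gives $\varepsilon(a,c)=1$.

Let $a$ be maximal in this order. The set $\underline X\cap\underline{Y_a}$ lies in $I\setminus a$. It contains $p$ or $q$, because $pqK$ is a basis. On this set $Y_a=-Y=-X$, by maximality. So $X,Y_a$ is a non-orthogonal pair with smaller intersection, a contradiction. ∎

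The next criterion is classical. A proof is included in the appendix.

**Lemma 4** (Bland and Las Vergnas [3]). *A circuit signature $\mathcal C$ satisfies (E) if and only if there is a cocircuit signature $\mathcal D$ all of whose members are orthogonal to all members of $\mathcal C$.*

*Proof of Theorem 2(b).* By Lemma 4, an oriented matroid extends to a weak orientation in which all pairs are orthogonal. By Section 4 and Lemma 3, its map $\sigma$ is well defined and satisfies (OCI1)–(OCI6). This direction does not need looplessness.

Conversely, by part (a), a map satisfying (OCI1)–(OCI6) comes from a unique weak orientation $(\mathcal C,\mathcal D)$ of a unique loopless matroid, and $\mathcal C$ is given by the stated formula. By Lemmas 3 and 4, $\mathcal C$ is an oriented matroid. ∎

## Appendix: proof of Lemma 4

No novelty is claimed here. The second half is the painting argument of Minty [7] and Bland and Las Vergnas [3].

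**Elimination implies orthogonality.** Given a cocircuit $D$, choose a basis $B$ meeting $D$ in a single element $d$. For $e\notin B$, let $X_e\in\mathcal C$ be supported in $eB$. Its support meets $D$ in $de$ if $e\in D$, and misses $D$ otherwise. So $D$ has a signing $Y$ orthogonal to every $X_e$. We show that $Y$ is orthogonal to all of $\mathcal C$.

If not, choose $X\in\mathcal C$ with $XY\ge0$, $XY\ne0$, and $|\underline X\setminus B|$ minimal. Pick $e\in\underline X\setminus B$ and $f\in(\underline X\cap D)\setminus e$. Choose the sign of $X_e$ so that $X_e(e)=-X(e)$. Then $X_eY\ge0$ away from $e$, so (E) applies to $X,X_e,e,f$. It yields $Z\in\mathcal C$ with $ZY\ge0$, $Z(f)Y(f)\ne0$ and $\underline Z\setminus B\subseteq\underline X\setminus eB$. This contradicts minimality.

**Orthogonality implies elimination.** Let $P,F\subseteq E$ be disjoint, let $f\in P$, and let $s:P\to\{\pm1\}$. We claim that one of the following holds:

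1. some $Z\in\mathcal C$ has $f\in\underline Z\subseteq P\cup F$ and $sZ\ge0$ on $P$;
2. some $Y\in\mathcal D$ has $f\in\underline Y\subseteq E\setminus F$ and $sY\ge0$ on $P$.

Use induction on $|P|$. For $P=\{f\}$, the alternatives are $f\in\operatorname{cl}(F)$ and $f\notin\operatorname{cl}(F)$. Otherwise pick $g\in P\setminus f$, and suppose both alternatives fail for $(P,F)$. Induction for $(P\setminus g,F)$ must then give a cocircuit $Y$ with $Y(g)=-s(g)$. Induction for $(P\setminus g,gF)$ must give a circuit $Z$ with $Z(g)=-s(g)$. Thus $ZY\ge0$ and $Z(f)Y(f)=1$, contradicting orthogonality. This proves the claim.

Now let $X,X',e,f$ be as in (E). Apply the claim with $s$ the sign of $X+X'$, with $P$ its support, and with
$$F=\{g\ne e:X(g)=-X'(g)\ne0\}.$$
The first alternative gives the required $Z$. In the second, $XY\ge0$ and $X'Y\ge0$ away from $e$, and $X(f)Y(f)=1$. Orthogonality of $X$ and $Y$ forces $X(e)Y(e)=-1$. Then $X'(e)Y(e)=1$, so $X'$ is not orthogonal to $Y$, a contradiction. ∎
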